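\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\toP}{\overset{P}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of consistency for the periodogram estimator of the kernel of a symmetric stable moving average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kampf, Shevchenko and Spodarev proved that the smoothed self-normalized periodogram of a symmetric stable moving average, sampled at high frequency, recovers the normalized kernel. We give a short proof of their result which treats compact and unbounded support together, needs fewer assumptions and gives a rate. The sample is written as a sum of randomly signed shifts of the kernel whose squared weights add up to one. A single second moment inequality then reduces the problem to a Riemann sum estimate. For compactly supported kernels, the argument extends to all nondegenerate symmetric infinitely divisible integrators.
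\end{abstract}

\section{Inverse problem}\label{s:intro}

Fix $\alpha\in(0,2)$, a nonzero real function $f\in L^\alpha(\R)$, and an independently scattered symmetric $\alpha$-stable ($S\alpha S$) random measure $\Lambda$ with Lebesgue control measure. The moving average
\begin{equation}\label{e:X}
X(t)=\int_\R f(t-s)\,\Lambda(ds),\qquad t\in\R,
\end{equation}
is sampled at the times $t_j=j\Delta_n$, $j=1,\dots,n$, where $\Delta_n\to0$ and $L_n:=n\Delta_n\to\infty$. The task is to recover the normalized kernel $g=f/\norm f_2$ from $\mathbf X_n=(X(t_1),\dots,X(t_n))$.

The smoothed self-normalized periodogram was shown to be consistent by Kl\"uppelberg and Mikosch \cite{KM} for heavy-tailed linear time series, and by Fasen and Fuchs \cite{FF} for CARMA processes sampled at high frequency. For the model \eqref{e:X}, Kampf, Shevchenko and Spodarev \cite[Theorems 1 and 2]{KSS} proved its consistency in $L^2$ over a growing frequency band and obtained a consistent estimator of $g$. Their proof is the only one we know. It replaces $f$ by a truncated step function, compares the numerator and denominator of the periodogram with a sum of squared increments of $\Lambda$, applies a stable limit theorem to this sum, and bounds the remainders one at a time. It uses seven lemmas and is carried out twice, for compact and for unbounded support.

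Our starting point is that the self-normalized periodogram does not change when the sample is divided by a \emph{random} number. We expand the whole sample in one LePage series and divide by the $\ell^2$-norm of the weights. The resulting vector has finite moments, and the mean square error of a quadratic form in it is controlled by just two independent shifts of $f$, whatever the weights are. Thus the process need not be discretized or truncated, and no limit theorem for sums of squares is required.

The tools are classical. The series goes back to \cite{LWZ}. Several such series, with Gaussian multipliers, are used in \cite{KSS} to bound remainders by conditional moments, including one with a heavy-tailed sampling density for the tails of $f$; see also \cite{HS} for their use with periodograms of harmonizable processes. Separating diagonal from off-diagonal terms is standard and is done in \cite{KSS} too. Averaging a self-normalized statistic over signs is an idea of Efron \cite{Efron}. The short deduction of part (ii) of Theorem~\ref{t:main} from part (i) is taken from \cite{KSS}.

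Section~\ref{s:est} recalls the estimator and the assumptions, Section~\ref{s:main} states the results, and Section~\ref{s:sum} lists what is left open. The proofs are in Appendix~A, and their two lemmas are in Appendix~B.

\section{Estimators}\label{s:est}

We keep the definitions and labels of \cite{KSS}. Limits are taken as $n\to\infty$, and $\hat f(\la)=\int_\R f(t)e^{-i\la t}dt$. Take integers $m_n\to\infty$ with $m_n=o(n)$ and weights $W_n(m)$, $|m|\le m_n$. Sums over $m$ always run over this range. With $W_n^*=\max_mW_n(m)$ and $W_n^{(2)}=\sum_m m^2W_n(m)$, the weights are required to satisfy
\begin{center}
(W1) $W_n(m)\ge0$;\quad (W2) $\sum_mW_n(m)=1$;\quad (W3) $W_n^*\to0$;\quad (W4) $W_n^{(2)}=o(L_n^2)$.
\end{center}
Writing $\nu_m=\la+m/L_n$, the smoothed periodogram and the estimator of $g$ are
\[
I^s_{n,X}(\la)=\frac{\sum_mW_n(m)\bigl|\sum_{j=1}^nX(t_j)e^{it_j\nu_m}\bigr|^2}{\sum_{j=1}^nX(t_j)^2},
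\qquad
\tilde g(t)=\frac1{2\pi}\int_{-a_n}^{a_n}\sqrt{\Delta_nI^s_{n,X}(\la)}\,e^{it\la}\,d\la .
\]
We set $I^s_{n,X}=0$ if $\mathbf X_n=0$. The conditions on the cutoff $a_n$ are
\begin{center}
(A1) $a_n\to\infty$;\quad (A2) $a_n^2W_n^*\to0$;\quad (A4) $a_n^2\Delta_n\to0$;\quad (A5) $a_n^2W_n^{(2)}=o(L_n^2)$.
\end{center}
Let $\omega_f(\Delta)=\sup_{|t-s|<\Delta}|f(t)-f(s)|$. The conditions on the kernel, in which $a>\max\{2,1/\alpha\}$ is fixed, are
\begin{itemize}
\item[(F1)] $f$ is positive semidefinite;
\item[(F2)] $a_n\omega_f(\Delta_n)\to0$;
\item[(F2$'$)] $a_n\omega_f(\Delta_n)^{1-1/a}\to0$;
\item[(F3$'$)] $f(t)=O(|t|^{-a})$ as $|t|\to\infty$.
\end{itemize}
Two further conditions appear in \cite{KSS} and will not be needed:
\begin{center}
(A3) $a_n^{3/4}=o(L_n^{1/\alpha})$;\qquad (F4$'$) $a_n^{3/4}=o\bigl(\omega_f(\Delta_n)^{1/(a\alpha)}L_n^{1/\alpha}\bigr)$.
\end{center}

\section{Main results}\label{s:main}

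The following statement contains Theorems 1 and 2 of \cite{KSS}.

\begin{theorem}\label{t:main}
Assume {\rm(W1)--(W4), (A1), (A2), (A4), (A5)} and one of the following:
\begin{enumerate}[\rm(a)]
\item $f$ has compact support and satisfies {\rm(F2)}; in this case put $\eta_n=\omega_f(\Delta_n)$;
\item $f$ satisfies {\rm(F2$'$)} and {\rm(F3$'$)}; in this case put $\eta_n=\omega_f(\Delta_n)^{1-1/a}$.
\end{enumerate}
Let $r_n=W_n^*+W_n^{(2)}L_n^{-2}+\eta_n^2+a_n^2\Delta_n^2$, so that $a_n^2r_n\to0$.
\begin{enumerate}[\rm(i)]
\item We have
\[
a_n\int_{-a_n}^{a_n}\bigl(\Delta_nI^s_{n,X}(\la)-|\hat g(\la)|^2\bigr)^2d\la=O_P(a_n^2r_n).
\]
In particular, the left-hand side tends to zero in probability.
\item If $f$ also satisfies {\rm(F1)}, then $\norm{\tilde g-g}_2\toP0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In case (a) the rate is the one stated in the remark after \cite[Theorem 1]{KSS}. In case (b), dropping (F4$'$) admits more sampling schemes. Take a Lipschitz kernel with (F3$'$), $\Delta_n=n^{-\delta}$, $a_n=\log n$, and uniform weights with $m_n=\lfloor n^\gamma\rfloor$, $0<\gamma<1-\delta$. Then (F4$'$) forces $\delta<a/(a+1)$, whereas Theorem~\ref{t:main} allows every $\delta\in(0,1)$.
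\end{remark}

The next result is a by-product and plays no role in the proof of Theorem~\ref{t:main}. Let $e^{-\Psi}$, with $\Psi\ge0$ and $\Psi\not\equiv0$, be the characteristic function of a symmetric infinitely divisible law. The corresponding independently scattered random measure $\Lambda$ satisfies
\begin{equation}\label{e:ID}
\E\exp\Bigl(i\int_\R h\,d\Lambda\Bigr)=\exp\Bigl(-\int_\R\Psi(h(s))\,ds\Bigr)
\end{equation}
for bounded measurable $h$ with compact support.

\begin{theorem}\label{t:ID}
Case {\rm(a)} of Theorem~\ref{t:main} remains true for every integrator of the form \eqref{e:ID}.
\end{theorem}

\section{Summary and open problems}\label{s:sum}

The stable law enters our proof only in its first step; the rest uses the symmetry of the signs and the independence of the shifts. This is why Theorem~\ref{t:ID} comes at little extra cost. For compactly supported kernels, it confirms the conjecture on symmetric integrators made in \cite[Section 6]{KSS}, and it includes the Gaussian case. We do not settle that conjecture for non-stable integrators with kernels of unbounded support. Nor do we treat skewed stable integrators, for which the signs are not centered.

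\section*{Appendix A: Proofs}

\subsection*{Stable integrators}

We use the scalar LePage representation \cite[Theorem 1.4.2]{ST}. Let $(\Gamma_k)$ be the arrival times of a unit rate Poisson process, $(\eps_k)$ iid uniform signs, and $(U_k)$ iid real variables with $\E|U_1|^\alpha<\infty$, the three sequences being independent. Then $\sum_k\eps_k\Gamma_k^{-1/\alpha}U_k$ converges a.s.\ and is $S\alpha S$ with scale parameter $K_\alpha(\E|U_1|^\alpha)^{1/\alpha}$, where $K_\alpha>0$ depends only on $\alpha$.

\begin{proof}[Proof of Theorem \ref{t:main}]
By scale invariance we may assume that $\norm f_2=1$, so $f=g$. In both cases $f$ is continuous and
\begin{equation}\label{e:decay}
|f(t)|\le C(1+|t|)^{-a}\qquad\text{for some }a>\max\{2,1/\alpha\}.
\end{equation}
Here and below, $C$ denotes constants depending only on $f$ and $a$. As $a>2$, the function $\hat f$ is bounded and Lipschitz. We omit the index $n$ from $\Delta_n$, $L_n$, $W_n$, $\eta_n$, and take $n$ so large that $\Delta\le1\le L$ and $W^{(2)}\le L^2/2$. Chebyshev's inequality gives $\frac12\le\sum_{|m|\le L}W(m)\le3LW^*$, so
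\begin{equation}\label{e:L}
1/L\le6r_n .
\end{equation}
For $x,y\in\R^n$ put $\hat x(\nu)=\Delta\sum_jx_je^{-it_j\nu}$, and define the symmetric bilinear forms
\[
D(x,y)=\Delta\sum_jx_jy_j,\qquad N_\la(x,y)=\operatorname{Re}\sum_mW(m)\,\hat x(\nu_m)\overline{\hat y(\nu_m)} .
\]
Part (i) says that $R_n(\mathbf X_n)=O_P(a_nr_n)$, where
\[
R_n(y)=\int_{-a_n}^{a_n}\Bigl(\frac{N_\la(y,y)}{D(y,y)}-|\hat f(\la)|^2\Bigr)^2d\la\qquad(0/0:=0).
\]
Note that $R_n(cy)=R_n(y)$ for all $c>0$.

\smallskip
\underline{Step 1. Normalized series.} For $s\in\R$ let
\[
\psi(s)=\max\Bigl\{1,\frac{|s|}{2L}\Bigr\}^a,\qquad v_s=\bigl(\psi(s)f(t_j-s)\bigr)_{j=1}^n,\qquad\chi(s)=\mathbf 1_{[0,L]}(s).
\]
Since $a\alpha>1$, we have $\int_\R\psi^{-\alpha}=\kappa L$ with $\kappa=4a\alpha/(a\alpha-1)$. Let $(\xi_k)$ be iid with density $\psi^{-\alpha}/(\kappa L)$, independent of $(\Gamma_k)$ and $(\eps_k)$, and put $V_k=v_{\xi_k}$. For each $\theta\in\R^n$,
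\[
\kappa L\,\E|\theta\cdot V_1|^\alpha=\int_\R\Bigl|\sum_j\theta_jf(t_j-s)\Bigr|^\alpha ds,
\]
which is the $\alpha$th power of the scale parameter of $\theta\cdot\mathbf X_n$. By the LePage representation and the Cram\'er--Wold device, $\mathbf X_n$ is distributed as a positive multiple of $\sum_k\eps_k\Gamma_k^{-1/\alpha}V_k$. Hence $R_n(\mathbf X_n)$ has the law of $R_n(Y)$, where
\[
Y=\sum_k\eps_kc_kV_k,\qquad c_k=\Gamma_k^{-1/\alpha}\Bigl(\sum_l\Gamma_l^{-2/\alpha}\Bigr)^{-1/2}.
\]
The last sum is a.s.\ finite because $\Gamma_l\sim l$ and $\alpha<2$. We shall compare the numerator and denominator with
\[
Z=\sum_kc_k^2\chi(\xi_k).
\]
The $\chi(\xi_k)$ are iid Bernoulli variables with mean $1/\kappa$. So $Z>0$ a.s., and the law of $Z$ does not depend on $n$.

From here up to \eqref{e:tail} we use only the following facts:
\begin{equation}\label{e:facts}
\text{$(\eps_k)$, $(c_k)$, $(\xi_k)$ are independent;\quad $\textstyle\sum_kc_k^2=1$;\quad the $\xi_k$ are iid with density at most $1/L$.}
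\end{equation}
Boundary effects will be measured by
\[
b(s)=\frac1L+\frac1{1+d(s)},\qquad d(s)=\min\{|s|,|s-L|\}.
\]
Since $\int_\R(1+d(s))^{-2}ds\le4$, relations \eqref{e:facts} and \eqref{e:L} give
\begin{equation}\label{e:b}
\E\,b(\xi_1)^2\le10/L\le Cr_n .
\end{equation}

\smallskip
\underline{Step 2. Denominator.} By Lemma~\ref{l:shift}(ii) and \eqref{e:b}, $\E\bigl(D(V_1,V_1)-\chi(\xi_1)\bigr)^2\le Cr_n$. By Lemma~\ref{l:shift}(i), $|D(V_1,V_2)|\le C$, and every coordinate of $V_1$ satisfies $\E|V_1(j)|\le\norm f_1/L+C/L^2\le C/L$. Therefore
\[
\E\,D(V_1,V_2)^2\le C\,\E|D(V_1,V_2)|\le C\Delta\sum_j\bigl(\E|V_1(j)|\bigr)^2\le C/L\le Cr_n .
\]
Lemma~\ref{l:signs} with $q_k=\chi(\xi_k)$ now gives
\begin{equation}\label{e:D}
\E\bigl(D(Y,Y)-Z\bigr)^2\le Cr_n .
\end{equation}

\smallskip
\underline{Step 3. Numerator.} Let $|\la|\le a_n$. We have $|\hat f(\nu_m)-\hat f(\la)|\le C|m|/L$ and $|\nu_m|\Delta\le a_n\Delta+|m|/L$, so Lemma~\ref{l:shift}(iii) yields
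\[
\bigl|\hat v_s(\nu_m)-\chi(s)e^{-is\nu_m}\hat f(\la)\bigr|\le C\bigl(b(s)+\eta+a_n\Delta+|m|/L\bigr).
\]
Both terms on the left are bounded by $C$, the first by Lemma~\ref{l:shift}(i). Insert this approximation for both factors in $N_\la(v_s,v_{s'})$. Since $\sum_mW(m)|m|\le(W^{(2)})^{1/2}$, we obtain for all $s,s'\in\R$
\begin{equation}\label{e:two}
\bigl|N_\la(v_s,v_{s'})-|\hat f(\la)|^2H(s,s')\bigr|\le C\bigl(b(s)+b(s')+r_n^{1/2}\bigr),
\end{equation}
where $H(s,s')=\chi(s)\chi(s')\sum_mW(m)\cos((s-s')\nu_m)$. On the diagonal, $H(s,s)=\chi(s)$. For independent arguments, the density bound in \eqref{e:facts} and Parseval's identity give
\[
\E\,H(\xi_1,\xi_2)^2\le\int_0^1\!\!\int_0^1\Bigl|\sum_mW(m)e^{im(u-u')}\Bigr|^2du\,du'\le2\pi\sum_mW(m)^2\le2\pi W^* .
\]
Apply Lemma~\ref{l:signs} to $N_\la$ with $q_k=|\hat f(\la)|^2\chi(\xi_k)$. By \eqref{e:two} and \eqref{e:b}, both terms of its bound are at most $Cr_n$. Thus
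\begin{equation}\label{e:N}
\E\bigl(N_\la(Y,Y)-|\hat f(\la)|^2Z\bigr)^2\le Cr_n,\qquad|\la|\le a_n .
\end{equation}

\smallskip
\underline{Step 4. Ratio.} Eliminating $Z$ between \eqref{e:D} and \eqref{e:N}, we get
\[
\E\bigl[D(Y,Y)^2R_n(Y)\bigr]=\int_{-a_n}^{a_n}\E\bigl(N_\la(Y,Y)-|\hat f(\la)|^2D(Y,Y)\bigr)^2d\la\le Ca_nr_n .
\]
Moreover, $\Prob(D(Y,Y)\le\delta)\le\Prob(Z\le2\delta)+Cr_n/\delta^2$ by \eqref{e:D}. So Markov's inequality gives, for all $x,\delta>0$,
\begin{equation}\label{e:tail}
\Prob\bigl(R_n(Y)>xa_nr_n\bigr)\le\Prob(Z\le2\delta)+\frac C{\delta^2}\Bigl(r_n+\frac1x\Bigr).
\end{equation}
By Step 1, the first term on the right does not depend on $n$ and tends to zero with $\delta$. As $r_n\to0$, this proves (i).

Under (F1), Bochner's theorem gives $\hat g\ge0$. Plancherel's identity, the inequality $(\sqrt u-\sqrt w)^2\le|u-w|$ and the Cauchy--Schwarz inequality then yield
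\begin{align*}
2\pi\norm{\tilde g-g}_2^2&=\int_{-a_n}^{a_n}\Bigl(\sqrt{\Delta I^s_{n,X}(\la)}-\hat g(\la)\Bigr)^2d\la+\int_{|\la|>a_n}\hat g(\la)^2d\la\\
&\le\bigl(2a_nR_n(\mathbf X_n)\bigr)^{1/2}+o(1),
\end{align*}
and (ii) follows from (i).
\end{proof}

\subsection*{Symmetric infinitely divisible integrators}

\begin{proof}[Proof of Theorem \ref{t:ID}]
We keep the notation above, with $a=3$. Let $f$ vanish outside $[-T,T]$, let $L\ge T$, and put $\ell=L+2T$. Now take the $\xi_k$ uniform on $[-T,L+T]$, where $\psi=1$. For $M\ge1$, let $\zeta_1,\dots,\zeta_M$ be iid with characteristic function $\exp(-\ell\Psi(u)/M-u^2/M^2)$ and independent of $(\eps_k)$ and $(\xi_k)$. They are symmetric, and the Gaussian factor makes them a.s.\ nonzero. Put $S_M=\sum_{k\le M}\eps_k\zeta_kv_{\xi_k}$. For fixed $n$ and $\theta\in\R^n$, with $h(s)=\sum_j\theta_jf(t_j-s)$,
\[
\E\,e^{i\theta\cdot S_M}=\Bigl(1-\frac1M\int_\R\Psi(h(s))\,ds+O(M^{-2})\Bigr)^M\longrightarrow\E\,e^{i\theta\cdot\mathbf X_n},\qquad M\to\infty .
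\]
The weights $c_k=\zeta_k(\zeta_1^2+\dots+\zeta_M^2)^{-1/2}$ for $k\le M$, and $c_k=0$ for $k>M$, satisfy \eqref{e:facts}. Also $\Prob(Z\le1/2)\le2\E(1-Z)=4T/\ell\le Cr_n$. So \eqref{e:tail} with $\delta=1/4$ gives $\Prob(R_n(S_M)>xa_nr_n)\le C(r_n+1/x)$ for every $M$. The set $\{y\ne0:R_n(y)>xa_nr_n\}$ is open, and the portmanteau theorem yields
\[
\Prob\bigl(R_n(\mathbf X_n)>xa_nr_n\bigr)\le C(r_n+1/x)+\Prob(\mathbf X_n=0).
\]
The last term tends to zero, because $L\to\infty$ and observations more than $2T$ apart are independent copies of the nondegenerate variable $X(0)$. This proves (i), and (ii) follows as before.
\end{proof}

\section*{Appendix B: Auxiliary statements}

\begin{lemma}\label{l:signs}
Let $(V_k,q_k)$ be iid bounded random elements of $\R^n\times\R$, let $(\eps_k)$ be iid uniform signs, and let $(c_k)$ be real random variables with $\sum_kc_k^2=1$. Suppose that the three sequences are independent and that $Y=\sum_k\eps_kc_kV_k$ converges a.s. Then every symmetric bilinear form $B$ on $\R^n$ satisfies
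\[
\E\Bigl(B(Y,Y)-\sum_kc_k^2q_k\Bigr)^2\le\E\bigl(B(V_1,V_1)-q_1\bigr)^2+2\,\E\,B(V_1,V_2)^2 .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to treat finite sums with $\sum_kc_k^2\le1$. With $x_k=B(V_k,V_k)-q_k$,
\[
B(Y,Y)-\sum_kc_k^2q_k=\sum_kc_k^2x_k+2\sum_{k<l}\eps_k\eps_lc_kc_lB(V_k,V_l).
\]
The variables $1$ and $\eps_k\eps_l$, $k<l$, are orthonormal. Hence the square of this expression, averaged over the signs, equals
\[
\Bigl(\sum_kc_k^2x_k\Bigr)^2+4\sum_{k<l}c_k^2c_l^2B(V_k,V_l)^2\le\sum_kc_k^2x_k^2+2\sum_{k\ne l}c_k^2c_l^2B(V_k,V_l)^2 .
\]
Take the expectation given $(c_k)$, and use $\sum_kc_k^2\le1$ and $\sum_{k\ne l}c_k^2c_l^2\le1$.
\end{proof}

The second lemma is deterministic. It uses the notation of Appendix~A; in particular, $\norm f_2=1$ and $\Delta\le1\le L$.

\begin{lemma}\label{l:shift}
For all $s,\nu\in\R$:
\begin{enumerate}[\rm(i)]
\item $|v_s(j)|\le|f(t_j-s)|+CL^{-2}$ for each $j$, and $\Delta\sum_j|v_s(j)|\le C$;
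\item $|D(v_s,v_s)-\chi(s)|\le C(b(s)+\eta)$;
\item $|\hat v_s(\nu)-\chi(s)e^{-is\nu}\hat f(\nu)|\le C(b(s)+\eta+|\nu|\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|s|>2L$, then $\chi(s)=0$ and $|t_j-s|\ge|s|/2$. By \eqref{e:decay}, $|v_s(j)|\le CL^{-a}\le CL^{-2}$. All claims follow, since $n\Delta=L$ and $b(s)\ge1/L$.

Let $|s|\le2L$, so that $v_s(j)=f(t_j-s)$. For continuous $h$ we use the averaged modulus of continuity (cf.\ \cite{SP})
\[
\tau(h)=\int_\R\sup_{|u|<\Delta}|h(t+u)-h(t)|\,dt .
\]
We have $\tau(f)\le C\eta$. In case (a) this is clear. In case (b), splitting the integral at $|t|=\rho$ gives $\tau(f)\le2\rho\,\omega_f(\Delta)+C\rho^{1-a}$, and we take $\rho=\omega_f(\Delta)^{-1/a}$.

The Riemann sum $\Delta\sum_jh(t_j-s)$ differs from $\int_{-s}^{L-s}h$ by at most $\tau(h)$. The interval $[-s,L-s]$ contains $(-d(s),d(s))$ if $\chi(s)=1$, and is disjoint from it if $\chi(s)=0$. Hence, whenever $|h|\le C|f|$,
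\[
\Bigl|\Delta\sum_jh(t_j-s)-\chi(s)\int_\R h\Bigr|\le\tau(h)+\int_{|t|\ge d(s)}|h(t)|\,dt\le\tau(h)+Cb(s).
\]
Apply this to $h=|f|$, to $h=f^2$ and to $h(t)=f(t)e^{-i\nu t}$. For these functions, $\tau(h)$ is at most $\tau(f)$, $2\norm f_\infty\tau(f)$ and $\tau(f)+|\nu|\Delta\norm f_1$, respectively. Since $b$ and $\eta$ are bounded, the first choice gives (i). The other two give (ii) and (iii).
\end{proof}

\end{document}
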